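\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cb}{\mathbf{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Higher Cheeger constants]{Higher Cheeger constants of Gromov hyperbolic complexes and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of the Gromov boundary, the hyperbolic simplicial complexes that satisfy the Cheeger isoperimetric inequality in every degree up to $k$. For a uniformly $k$-acyclic complex with bounded local geometry, the coboundary Cheeger constants $h^0,\dots,h^k$ are positive if and only if there is a pole and each annulus of the boundary is $(k-1)$-acyclic inside a proportionally larger one. Uniform perfectness is the case $k=0$. For hyperbolic groups the criterion is purely topological: the complement of any set of at most two boundary points must be $(k-1)$-acyclic. As applications, we solve an asymptotic Plateau problem for cocycles and obtain coboundary expansion for small cochains in quotients.
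\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide, from the boundary at infinity, whether a Gromov hyperbolic space satisfies the Cheeger isoperimetric inequality and its analogues in higher codimension. For the classical inequality the answer is known. Extending a theorem of Cao \cite{Cao}, Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez \cite{MR1} proved that a hyperbolic graph or manifold with bounded local geometry and a pole has positive Cheeger constant exactly when its boundary is uniformly perfect. They later showed that the pole is necessary \cite{MR2}.

The Cheeger constant is the first term of a sequence $h^0,h^1,h^2,\dots$, which arose in the work of Linial and Meshulam \cite{LM} and of Gromov \cite{G} and is central to the theory of high dimensional expanders (see also \cite{DK,KN}). For hyperbolic spaces, positivity of the higher terms was known in two general situations. On the universal cover of a closed aspherical manifold, Poincar\'e duality reduces it to the linear filling inequalities for cycles, see Lang \cite{L1}. In degree one, Lazarovich, Krishna and Mj \cite[Theorem B]{LKM} recently proved that $h^1>0$, with coefficients modulo $2$, for hyperbolic groups whose boundary is connected and has no cut pair. We know of no earlier boundary criterion in degrees $k\ge2$, or in degree one without a group action. Here we give a necessary and sufficient condition for every $k$.

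Throughout, $\FF$ is a field and $X$ is an infinite connected simplicial complex with vertex set $V$. We assume that $X$ is \emph{uniform}, or has \emph{bounded local geometry}: each vertex has at most $\mu$ neighbors. We give $V$ the path metric $d$ of the $1$-skeleton, and write $B(x,r)$ and $N_r(W)$ for closed balls and neighborhoods. A simplex, or a set of simplices, \emph{lies in} $W\subseteq V$ if all its vertices do.

Let $C_c^j(X)$ be the space of finitely supported $j$-cochains with values in $\FF$, with $C_c^{-1}(X)=0$, and let $\cb$ be the coboundary operator. For $f\in C^j_c(X)$, let $\|f\|$ be the number of simplices in $\supp f$, and put
\[
\|[f]\|=\min\big\{\|f+\cb u\| : u\in C_c^{j-1}(X)\big\}.
\]
The \emph{$j$-th Cheeger constant} of $X$ is
\[
h^j(X)=\inf\Big\{\frac{\|\cb f\|}{\|[f]\|} : f\in C_c^j(X),\ \|[f]\|\ne0\Big\}.
\]
Thus $h^0(X)$ is the edge Cheeger constant of the $1$-skeleton. In general, $h^j(X)>0$ means that $H^j_c(X;\FF)=0$ and that each element of $\cb C^j_c(X)$ has a primitive whose size is bounded linearly by its own.

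The \emph{Gromov product} of $x,y\in V$ at $o\in V$ is $(x|y)_o=\frac12\big(d(x,o)+d(y,o)-d(x,y)\big)$. The complex $X$ is \emph{hyperbolic} if there is $\delta$ such that
\[
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all }o,x,y,z\in V.
\]
It has a \emph{pole} if the geodesic rays from some vertex come within a bounded distance of every vertex. It is \emph{uniformly $k$-acyclic} if for each $r$ there is $r'$ such that every reduced simplicial cycle of degree at most $k$ in a ball $B(x,r)$ bounds in $B(x,r')$. This is automatic for $k=0$, and it holds for all $k$ in a suitable Rips complex of any hyperbolic graph.

Our main result is Theorem \ref{t:main}. For a hyperbolic, uniformly $k$-acyclic complex $X$, it says that
\[
h^0(X),\dots,h^k(X)>0\iff
\begin{array}{l}
X\text{ has a pole, and}\\
\p_\infty X\text{ is annularly $(k-1)$-acyclic.}
\end{array}
\]
The last condition asks that the reduced \v{C}ech homology of each annulus, in degrees up to $k-1$, die in a proportionally larger annulus. In degree $-1$ this says that the larger annulus is not empty, which is uniform perfectness. In degree $0$ it is a form of the annular linear connectivity used by Mackay \cite{Ma}. Note that the theorem treats the degrees $0,\dots,k$ together, and that the size of a cochain is always the size of its support, even for real coefficients.

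Necessity rests on Theorem \ref{t:morse}: the isoperimetric inequality alone keeps a minimal cochain close to the convex hull of its coboundary. For sufficiency we push chains to infinity, in the spirit of Bestvina and Mess \cite{BM}, and so move any cochain onto the places where that hull branches. The plan of passing through the convex hull and its thick part appears, in degree one, in \cite{LKM}. Corollary \ref{c:plateau} solves an asymptotic Plateau problem for cocycles, and Section \ref{s:cover} transfers the inequalities to quotients of $X$.

For an infinite hyperbolic group $G$, the inequality $h^0>0$ is non-amenability, and it holds when $\p_\infty G$ has more than two points. Theorem \ref{t:group} extends this to all degrees: $h^0,\dots,h^k$ are positive if and only if $\p_\infty G\setminus Q$ is $(k-1)$-acyclic whenever $Q$ has at most two points. In particular, the first degree in which the isoperimetric inequality fails depends only on the homeomorphism type of the boundary.

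\section{Preliminary results}

Until the end of Section \ref{s:groups}, $X$ is hyperbolic. Let $Z=\p_\infty X$ and $\bar V=V\cup Z$. We refer to \cite[Chapter III.H]{BH} and \cite[Chapter 2]{BS} for the extension of the Gromov product to $\bar V$. Once a base point $o$ is chosen, we write $(x|y)=(x|y)_o$ and $|x|=(x|x)$, so that $|x|=d(o,x)$ on $V$ and $|x|=\infty$ on $Z$. We have $(x|y)\le|x|$, and $x\mapsto(x|y)$ is $1$-Lipschitz on $V$. Let $\g_x$ be a geodesic from $o$ to $x\in\bar V$.

After enlarging $\delta$, we may assume that it is a positive integer and that, for every base point, all $x,y,z\in\bar V$ and all integers $0\le n\le|x|$,
\begin{gather}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\label{e:hyp}\\
\big|(\g_x(n)|y)-\min\{n,(x|y)\}\big|\le\delta.\label{e:ray}
\end{gather}
Two applications of \eqref{e:ray} give
\begin{equation}\label{e:fellow}
d(\g_x(n),\g_y(n))\le4\delta\qquad\text{if }n\le(x|y).
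\end{equation}
Put $\omega=2^{1/\delta}\le2$. The chain construction \cite[Section 2.2]{BS} yields a metric $\varrho$ on $\bar V$ with
\begin{equation}\label{e:visual}
\tfrac14\,\omega^{-(x|y)}\le\varrho(x,y)\le\omega^{-(x|y)}\qquad(x\ne y).
\end{equation}
The space $(\bar V,\varrho)$ is compact. A metric on $Z$ is \emph{visual} if, like $\varrho$, it is comparable to $b^{-(\cdot|\cdot)}$ for some $b>1$. By \eqref{e:ray}, $X$ has a pole if and only if there is $D$ such that each $v\in V$ admits a point $\xi_v\in Z$ with
\begin{equation}\label{e:pole}
(v|\xi_v)\ge|v|-D.
\end{equation}

We fix a total order on $V$ and denote by $v_\s$ the first vertex of a simplex $\s$. Let $\nu(r)$ be an upper bound, depending only on $r$ and $\mu$, for the number of simplices of all dimensions having a vertex in a given ball of radius $r$.

\begin{lemma}\label{l:convex}
If $y$ is a vertex on a geodesic joining $v,w\in V$, and $p\in\bar V$, then
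\[
\min\{(v|p),(w|p)\}-2\delta\le(y|p)\le\max\{(v|p),(w|p)\}+2\delta.
\]
\end{lemma}

\begin{proof}
We have $(y|v)+(y|w)=|y|+(v|w)$. Hence $(y|v)\ge(v|w)$, and two applications of \eqref{e:hyp} give the lower bound. The same identity and \eqref{e:hyp} show that one of $(y|v)$, $(y|w)$ is at least $|y|-\delta\ge(y|p)-\delta$. The upper bound follows from \eqref{e:hyp}.
\end{proof}

A \emph{$j$-chain} of a metric space $K$ is a finite $\FF$-linear combination of ordered $(j+1)$-tuples of points of $K$. We use the usual boundary operator and include the empty tuple in degree $-1$, so cycles are always reduced. A chain is \emph{$t$-small} if its tuples have diameter at most $t$. Any map of sets induces a chain map, and the complex of all chains of a non-empty set is acyclic. Listing the vertices of each simplex in order defines a chain map $\iota$ from the simplicial chains of $X$ to the $1$-small chains of $V$.

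\begin{lemma}\label{l:cone}
Let $z$ be a $t$-small cycle of $V$ of degree at least $0$, and let $x\in V$. Then $z$ bounds a $(t+5\delta)$-small chain whose points lie on geodesics from $x$ to points of $z$.
\end{lemma}

\begin{proof}
Take $x$ as base point and put $\pi_i(v)=\g_v(\min\{i,|v|\})$. By \eqref{e:ray}, $(\pi_iv|\pi_iw)\ge\min\{i,(v|w)\}-2\delta$, so $d(\pi_iv,\pi_iw)\le d(v,w)+4\delta$. Also $d(\pi_iv,\pi_{i+1}v)\le1$. The prism operator therefore writes $\pi_{i+1}z-\pi_iz$ as the boundary of a chain of the required kind. Finally, $\pi_iz=z$ for large $i$, and $\pi_0z$ bounds in $\{x\}$.
\end{proof}

\begin{lemma}\label{l:phi}
If $X$ is uniformly $k$-acyclic, there are a non-decreasing function $\lambda$ and a chain map $\Phi$, from the chains of $V$ of degree at most $k+1$ to the augmented simplicial chains of $X$, such that $\Phi\iota$ is the identity and $\Phi(\tau)$ lies in $B(x_0,\lambda(\diam\tau))$ for every tuple $\tau=(x_0,\dots,x_j)$.
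\end{lemma}

\begin{proof}
Send a tuple whose entries span a simplex to the corresponding oriented simplex, or to $0$ if an entry is repeated. For the other tuples, use induction on the degree: $\Phi(\p\tau)$ is a cycle in a ball about $x_0$ whose radius is bounded in terms of $\diam\tau$, and we let $\Phi(\tau)$ be a filling given by uniform acyclicity.
\end{proof}

\section{Minimal cochains}

A cochain $f\in C^k_c(X)$ is \emph{minimal} if $\|f\|=\|[f]\|$. A \emph{restriction} of $f$ is a cochain $g$ that agrees with $f$ on some simplices and vanishes on the others. Restrictions of minimal cochains are minimal, because
\[
\|f-g\|+\|g\|=\|f\|\le\|f+\cb u\|\le\|f-g\|+\|g+\cb u\|.
\]
In this section we assume that $h^k(X)\ge h>0$. Then $h\|g\|\le\|\cb g\|$ for every restriction $g$ of a minimal $k$-cochain. In particular, a minimal cocycle is zero.

\begin{lemma}\label{l:growth}
Let $f\in C_c^k(X)$ be minimal, let $x$ be a vertex of $\supp f$, and let $L\ge1$ be an integer. If $\cb f$ vanishes on the simplices in $B(x,L)$, then at least $(1+h/\mu)^{L-1}$ simplices of $\supp f$ lie in $B(x,L)$.
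\end{lemma}

\begin{proof}
Let $g_r$ be the restriction of $f$ to the simplices in $B(x,r)$, so that $\|g_1\|\ge1$. Suppose $r<L$ and $\cb g_r(\tau)\ne0$. Then $\tau$ lies in $B(x,r+1)$ and $\cb f(\tau)=0$, so $\tau$ has a face in $\supp(g_{r+1}-g_r)$. A $k$-simplex is a face of at most $\mu$ simplices of dimension $k+1$. Hence $h\|g_r\|\le\mu(\|g_{r+1}\|-\|g_r\|)$.
\end{proof}

A set $H\subseteq V$ is \emph{$\kappa$-quasiconvex} if every geodesic joining two of its points has its vertices in $N_\kappa(H)$. The next theorem is a Morse lemma for cochains. Results of this type were proved for quasiminimizing submanifolds by Bangert and Lang \cite{BL,L2}, and for $1$-cochains of groups in \cite{LKM}.

\begin{theorem}\label{t:morse}
For every $\kappa$ there is $R=R(\kappa,h,\mu,\delta)$ with the following property. If $f\in C_c^k(X)$ is minimal and $\supp\cb f$ lies in a $\kappa$-quasiconvex set $H$, then $\supp f$ lies in $N_R(H)$.
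\end{theorem}

\begin{proof}
We may assume $H\neq\emptyset$. Put
\[
c_0=\kappa+4\delta+1,\qquad c_1=2c_0+2\delta,\qquad c_2=c_1+10\delta,
\]
and fix an integer $t>c_0+5\delta$. Let $\ell(w)=d(w,H)$ and choose a shortest path from each vertex $w$ to $H$. If $\ell(w)\ge t$, let $\pi(w)$ be the vertex of this path with $\ell(\pi(w))=t$. For $y$ with $\ell(y)=t$, let $m(y)$ be the number of $\s\in\supp f$ with $\ell(v_\s)\ge t$ and $\pi(v_\s)=y$. Let $m$ be the largest of these numbers. If there is no such $y$, there is nothing to prove.

\emph{Step 1: cones.} Given $y$ with $\ell(y)=t$, take as base point $o$ a point of $H$ nearest to $y$, and define
\[
U_y=\{w\in V : (w|y)\ge t-4\delta\}.
\]
Let $x\in H$ and $n=\lfloor(x|y)\rfloor$. By \eqref{e:fellow}, $\g_y(n)$ is within $4\delta+\kappa$ of $H$, whereas its distance to $H$ is $n$. So $(x|y)\le c_0$, and $U_y\cap H=\emptyset$.

Now let $w\in U_y$ and let $x\in H$ be the end of its chosen path. By \eqref{e:hyp} and the choice of $t$, we have $(x|w)\le c_0+\delta$. Thus $|w|\ge\ell(w)=d(w,x)\ge|w|+|x|-c_1$, which gives $|x|\le c_1$ and $|w|\le\ell(w)+c_1$. If $\ell(w)<t$, it follows that $d(w,y)\le c_1+8\delta$. If $\ell(w)\ge t$, then $y'=\pi(w)$ satisfies $t\le|y'|\le t+c_1$ and
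\begin{equation}\label{e:proj}
(y'|w)=\tfrac12\big(|y'|+|w|-\ell(w)+t\big)\ge t.
\end{equation}
Hence $(y'|y)\ge t-5\delta$ and $d(y',y)\le c_2$. Consequently
\begin{equation}\label{e:count}
\#\{\s\in\supp f : v_\s\in U_y\}\le\nu(c_2)(m+1).
\end{equation}
The computation \eqref{e:proj} also shows that $(w|y)\ge t$ for every vertex $w$ with $\pi(w)=y$.

\emph{Step 2: a bound for $m$.} Choose $y$ with $m(y)=m$, with the base point of Step 1. For $s\in[\omega^{-t},2\omega^{-t}]$, let $g_s$ be the restriction of $f$ to the simplices with $\varrho(v_\s,y)\le s$. By the last remark and \eqref{e:visual}, $\|g_s\|\ge m$.

Suppose $\cb g_s(\tau)\ne0$. Then $\tau$ has a face $\s\in\supp g_s$, and $(v_\s|y)\ge t-3\delta$ by \eqref{e:visual}. So $\tau$ lies in $U_y$ and $\cb f(\tau)=0$. Therefore $\tau$ has another face $\s'$ with $\varrho(v_{\s'},y)>s$. As $v_\s$ and $v_{\s'}$ are adjacent,
\[
\varrho(v_\s,y)\le s<\varrho(v_\s,y)+\omega^{1-|v_\s|}.
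\]
Averaging the inequality $hm\le\|\cb g_s\|$ over $s$, we obtain
\[
hm\le\mu\sum_{\s\in\supp f,\ v_\s\in U_y}\omega^{1+t-|v_\s|}.
\]
Every term is at most $\omega^{1+4\delta}\le32$. If $|v_\s|\le t+i$, then $d(v_\s,y)\le i+8\delta$. Using \eqref{e:count} for the other terms, we get, for every $i\ge0$,
\[
hm\le32\mu\,\nu(i+8\delta)+2\mu\,\omega^{-i}\nu(c_2)(m+1).
\]
Fix $i$ with $2\mu\,\omega^{-i}\nu(c_2)\le h/2$. This yields $m\le m_0=m_0(\kappa,h,\mu,\delta)$.

\emph{Step 3.} Let $x$ be a vertex of $\supp f$ with $\ell(x)=t+L$, $L\ge1$, and apply Step 1 to $y=\pi(x)$. For $w\in B(x,L)$ we have $(w|x)\ge|x|-L\ge t$, and also $(x|y)\ge t$. So $B(x,L)\subseteq U_y$. Lemma \ref{l:growth} and \eqref{e:count} give $(1+h/\mu)^{L-1}\le\nu(c_2)(m_0+1)$, which bounds $L$.
\end{proof}

Given a base point, $p\in\bar V$ and $-\infty<\alpha\le\beta\le\infty$ with $\alpha$ finite, define
\[
E(p;\alpha,\beta)=\{w\in\bar V : \alpha\le(w|p)\le\beta\}.
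\]
For $p\in Z$, the trace of this set on $Z$ is essentially an annulus about $p$, or a ball if $\beta=\infty$.

\begin{proposition}\label{p:remove}
There is $C_0=C_0(h,\mu,\delta)$ with the following property, for every base point. If $f\in C_c^k(X)$ and $\cb f$ vanishes on the simplices in $E(p;\alpha-C_0,\beta+C_0)$, then there is $u\in C_c^{k-1}(X)$ such that $f=\cb u$ on the simplices in $E(p;\alpha,\beta)$.
\end{proposition}

\begin{proof}
We may assume that $f$ is minimal, and we show that no vertex $x$ of $\supp f$ belongs to $E(p;\alpha,\beta)$. Let $A$ be the vertex set of $\supp\cb f$. The union of the geodesics $\g_a$, $a\in A$, is quasiconvex with a constant depending only on $\delta$. Let $R$ be given by Theorem \ref{t:morse} for this constant. Choose an integer $L\ge 1$ with
\[
(1+h/\mu)^{L-1}>(2L+2R+8\delta+1)\,\nu(R+4\delta),
\]
and put $C_0=L+R+\delta+2$.

Suppose that $x$ exists. Any vertex of $\supp f$ in $B(x,L)$ is within $R$ of some $\g_a(n)$ with $a\in A$. By \eqref{e:ray},
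\[
\alpha-C_0+2\le\min\{n,(a|p)\}\le\beta+C_0-2.
\]
Since $a\in A$, either $(a|p)<\alpha-C_0+1$ or $(a|p)>\beta+C_0-1$. Only the second is possible, and then $n<(a|p)$. By \eqref{e:fellow}, $\g_a(n)$ is within $4\delta$ of $\g_p(n)$.

Thus the part of $\supp f$ in $B(x,L)$ lies within $R+4\delta$ of a set of at most $2L+2R+8\delta+1$ vertices of $\g_p$. As $\cb f$ vanishes in $B(x,L)$, this contradicts Lemma \ref{l:growth}.
\end{proof}

\section{Hyperbolic complexes}

\begin{definition}\label{d:acyclic}
Let $K\subseteq K'$ be subsets of a compact metric space and let $m\ge-1$. The inclusion $K\subseteq K'$ is \emph{$m$-acyclic} if $K'\ne\emptyset$ and, for every $\e>0$, there is $\eta>0$ such that each $\eta$-small cycle of $K$ of degree $0,\dots,m$ bounds an $\e$-small chain of $K'$.
\end{definition}

This property survives if $K$ is reduced or $K'$ is enlarged, and it depends only on the topology of the ambient compactum. For compact $K$ and $K'$, it says that the inclusion induces zero on reduced \v{C}ech homology over $\FF$ in degrees $-1,\dots,m$. Indeed, \v{C}ech homology is the inverse limit of the homology of $\e$-small chains \cite{Do}. The bonding map from scale $\e/3$ to scale $\e$ factors through a finite net and so has finite rank. Hence the images in each term stabilize at the image of the limit.

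\begin{definition}\label{d:annular}
In a compact metric space, let $\Ann(\xi;s,t)$ be the set of points whose distance to $\xi$ belongs to $[s,t]$. The space is \emph{annularly $m$-acyclic} if there is $C\ge1$ such that
\[
\Ann(\xi;s,t)\subseteq\Ann(\xi;s/C,Ct)
\]
is $m$-acyclic for all points $\xi$, all $t>0$ and all $0\le s\le\min\{t,1\}$.
\end{definition}

The case $s=0$ covers balls and the whole space. A space is annularly $(-1)$-acyclic if and only if it is uniformly perfect.

For a visual metric on $Z$, multiplying radii by a bounded factor amounts to changing Gromov products by a bounded amount. So $Z$ is annularly $m$-acyclic, for one visual metric or equivalently for all, if and only if there is $C$ such that
\begin{equation}\label{e:ann}
Z\cap E(\xi;\alpha,\beta)\subseteq Z\cap E(\xi;\alpha-C,\beta+C)
\end{equation}
is $m$-acyclic for all $\xi\in Z$ and $0\le\alpha\le\beta\le\infty$, $\alpha<\infty$. A negative $\alpha$ defines the same sets as $\alpha=0$.

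\begin{proposition}\label{p:necessary}
If $X$ is uniformly $k$-acyclic and $h^j(X)>0$ for $0\le j\le k$, then $X$ has a pole and the inclusions \eqref{e:ann} are $(k-1)$-acyclic, with $C$ independent of the base point.
\end{proposition}

\begin{proof}
Let $C_0$ satisfy Proposition \ref{p:remove} in all degrees $j\le k$.

Suppose that $E(p;\alpha,\beta)$ contains a vertex. Then $V\cap E(p;\alpha-C_0,\beta+C_0)$ is infinite, since otherwise its characteristic function would contradict Proposition \ref{p:remove} in degree $0$. It therefore accumulates at a point of $Z$, which belongs to $E(p;\alpha-C_0-\delta,\beta+C_0+\delta)$ by \eqref{e:hyp}. Applying this to $v\in E(v;|v|,\infty)$ gives \eqref{e:pole} with $D=C_0+\delta$.

Now fix $\xi,\alpha,\beta$ as in \eqref{e:ann} and write $E_s=E(\xi;\alpha-s,\beta+s)$. Take $\Phi$ and $\lambda$ from Lemma \ref{l:phi}, and put
\[
s_1=3\delta+\lambda(9\delta),\qquad s_2=s_1+C_0,\qquad C=s_2+\delta.
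\]
Since $\g_\xi(\lceil\alpha\rceil)\in E_{\delta+1}$, the previous paragraph shows that $Z\cap E_C\ne\emptyset$.

It remains to treat cycles of degree $j-1$, where $1\le j\le k$. Fix $\e>0$ and let $\theta(w)=\xi_w$. By \eqref{e:hyp}, \eqref{e:visual} and \eqref{e:pole}, there is an integer $N$ such that $\theta$ maps each simplex in
\[
W=\{w\in V\cap E_{s_2} : |w|\ge N\}
\]
to a subset of $Z\cap E_C$ of diameter at most $\e$. Consider the $j$-cochains $f$ supported in $B(o,N)$ whose coboundary vanishes in $E_{s_2}$. They form a finite dimensional space. Applying Proposition \ref{p:remove} to a basis, we find $N'\ge N$ such that each of them agrees in $E_{s_1}$ with $\cb u$ for some $u$ supported in $B(o,N')$.

Let $M>N'+\lambda(9\delta)+\alpha$ be an integer, let $q(\zeta)=\g_\zeta(M)$, and put $\eta=\min\{\e/3,\omega^{-M}/4\}$. Let $z$ be an $\eta$-small $(j-1)$-cycle of $Z\cap E_0$. By \eqref{e:ray}--\eqref{e:visual}, $qz$ is a $4\delta$-small cycle in $E_\delta$. By Lemmas \ref{l:convex} and \ref{l:cone}, it bounds a $9\delta$-small chain in $E_{3\delta}$. Hence the simplicial cycle $z'=\Phi qz$ bounds in $E_{s_1}$. Moreover, $z'$ lies in $W\setminus B(o,N')$.

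We claim that, if $M$ is large enough in terms of $\e$, then $z-\theta\iota z'$ bounds an $\e$-small chain of $Z\cap E_C$. To an $\eta$-small tuple $\tau$ of $Z\cap E_0$, associate the set formed by its entries and by the points $\theta(w)$, where $w$ ranges over the vertices of $\Phi q\tau'$ for all non-empty subtuples $\tau'$ of $\tau$. Each such $w$ satisfies $(w|\zeta)\ge M-\delta-\lambda(4\delta)$ for some entry $\zeta$ of $\tau$. So, for large $M$, the associated set has diameter at most $\e$. The chains of these sets form an acyclic carrier for both the identity and $\theta\iota\Phi q$. The acyclic carrier lemma proves the claim.

Suppose that $z$ bounds no $\e$-small chain of $Z\cap E_C$. Then some linear functional $\varphi$ on $(j-1)$-chains vanishes on the boundaries of all such chains and has $\varphi(z)\ne0$. Define $\psi(\s)=\varphi(\theta\iota\s)$ on the $(j-1)$-simplices in $W$, and $\psi=0$ on the others. Then $\cb\psi$ vanishes in $W$. So the restriction $f$ of $\cb\psi$ to the simplices in $E_{s_2}$ is supported in $B(o,N)$, and $\cb f$ vanishes in $E_{s_2}$. With $u$ as above, $\psi-u$ is a cocycle in $E_{s_1}$. Therefore
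\[
0=(\psi-u)(z')=\psi(z')=\varphi(\theta\iota z')=\varphi(z),
\]
a contradiction.
\end{proof}

For the converse we need less than \eqref{e:ann}, and this will matter for groups.

\begin{definition}
The complex $X$, with base point $o$, satisfies \emph{condition $(\mathrm A_k)$} if for every $c\ge0$ there is $c'\ge c$ such that, for all $\xi\in Z$ and all integers $n\ge0$, the inclusions
\begin{align*}
Z\cap E(\xi;n-c,n+c)&\subseteq Z\cap E(\xi;n-c',n+c'),\\
Z\cap E(\xi;n-c,\infty)&\subseteq Z\cap E(\xi;n-c',\infty)
\end{align*}
are $(k-1)$-acyclic.
\end{definition}

We first count the places where the geodesics from $o$ to a finite set separate. This is a coarse relative of the linear bound of Benjamini and Eldan \cite{BE} for the volume of convex hulls.

\begin{lemma}\label{l:branch}
Every finite set $A\subseteq V$ is contained in a set $P\subseteq V$ with $\#P\le2\,\#A$ such that, for all $a,b\in A$, some $p\in P$ satisfies
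\[
|p|\le(a|b)+3\delta\qquad\text{and}\qquad(p|a)\ge(a|b)-3\delta.
\]
\end{lemma}

\begin{proof}
Choose $Q_0\subseteq Q_1\subseteq\cdots$ so that $Q_l$ is a maximal subset of $A$ whose distinct points have Gromov product at most $l$. Each $a\in A$ belongs to $Q_{|a|}$. Let $l(a)$ be the first index with $a\in Q_{l(a)}$, and put $P=A\cup\{\g_a(l(a)) : a\in A\}$.

If $a=b$, take $p=a$. Otherwise let $n=(a|b)$ and $m=\lceil n\rceil+2\delta$. By maximality there is $a'\in Q_m$ with $a'=a$ or $(a|a')>m$. Choose $b'$ in the same way. We have $a'\ne b'$, since equality would give $(a|b)>m-\delta>n$. By \eqref{e:hyp}, $(a'|b')\ge n-2\delta$, and both $(a'|a)$ and $(b'|a)$ are at least $n-\delta$. Hence $l=\max\{l(a'),l(b')\}$ satisfies $n-2\delta\le l\le m$. Take $e\in\{a',b'\}$ with $l(e)=l$. By \eqref{e:ray}, $p=\g_e(l)$ has the required properties.
\end{proof}

For a finite, possibly empty, set $A\subseteq V$, a vertex $v$ and $c\ge0$, define
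\[
\Omega(v,c)=\big\{w\in\bar V : (w|v)\ge|v|-c,\ \ (w|a)\le|v|+c\text{ for all }a\in A\big\}.
\]
This is the region through which $v$ can escape to infinity while avoiding $A$. It has the following properties.
\begin{itemize}
\item[(a)] $v\in\Omega(v,0)$, and $\Omega(v',c)\subseteq\Omega(v,c+2)$ if $d(v,v')\le1$.
\item[(b)] $N_r(V\cap\Omega(v,c))\subseteq\Omega(v,c+r)$.
\item[(c)] Geodesics joining vertices of $\Omega(v,c)$ lie in $\Omega(v,c+2\delta)$, by Lemma \ref{l:convex}.
\item[(d)] If $\zeta\in Z\cap\Omega(v,c)$ and $N\ge|v|$, then $\g_\zeta(N)\in\Omega(v,c+\delta)$, by \eqref{e:ray}.
\item[(e)] If $w\in\Omega(v,c)$, then $|w|\ge|v|-c$. If also $w\in A$, then $|w|=(w|w)\le|v|+c$, and so $d(v,w)\le3c$.
\end{itemize}

\begin{lemma}\label{l:carrier}
Assume that $X$ has a pole and satisfies $(\mathrm A_k)$. For every $c\ge0$ there are $c^+\ge c$ and $R(c)$ such that, for any $A$ and $P$ as in Lemma \ref{l:branch}, the inclusion $Z\cap\Omega(v,c)\subseteq Z\cap\Omega(v,c^+)$ is $(k-1)$-acyclic whenever $d(v,P)>R(c)$.
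\end{lemma}

\begin{proof}
With primes denoting the constants given by $(\mathrm A_k)$, put
\[
c_1=c+D+\delta,\qquad b=c_1'+2\delta,\qquad c_2=b+2\delta,\qquad c^+=c_2'+2\delta,
\]
and $R(c)=3c^++11\delta+D$. Let $n=|v|$. We place one of the inclusions of $(\mathrm A_k)$ between the two sets. All the estimates below follow from \eqref{e:hyp}.

\emph{Case 1: $(a|v)<n-b$ for every $a\in A$.} Let $\xi=\xi_v$. Then $\Omega(v,c)\subseteq E(\xi;n-c_1,\infty)$. If $\zeta\in E(\xi;n-c_1',\infty)$, then $(\zeta|v)\ge n-c_1'-\delta$. Also $(\zeta|a)<n$ for $a\in A$, since otherwise $(a|v)\ge n-b$. So $\zeta\in\Omega(v,c^+)$.

\emph{Case 2: $(a|v)\ge n-b$ for some $a\in A$.} Let $\xi=\xi_a$. Since $R(c)<d(a,v)\le|a|-n+2b$, we have $(a|\xi)\ge|a|-D>n+c^+$. Hence $(\xi|v)\ge n-b-\delta$, and every $\zeta\in\Omega(v,c)$ satisfies $n-c_2\le(\zeta|\xi)\le n+c+\delta$. Thus $\Omega(v,c)\subseteq E(\xi;n-c_2,n+c_2)$.

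Now let $\zeta\in E(\xi;n-c_2',n+c_2')$. Then
\[
(\zeta|v)\ge n-c_2'-\delta,\qquad|(\zeta|a)-n|\le c_2'+\delta.
\]
Suppose that $(\zeta|a')>n+c^+$ for some $a'\in A$. Then $|(a|a')-n|\le c^+$. Lemma \ref{l:branch} gives $p\in P$ with $|p|\le n+c^++3\delta$ and $(p|a)\ge n-c^+-3\delta$. It follows that $(p|v)\ge n-c^+-4\delta$ and $d(v,p)\le3c^++11\delta$, a contradiction. So $\zeta\in\Omega(v,c^+)$.
\end{proof}

\begin{proposition}\label{p:push}
Assume that $X$ is uniformly $k$-acyclic, has a pole and satisfies $(\mathrm A_k)$. There is $R$ with the following property. Let $f\in C_c^k(X)$, let $A$ be the vertex set of $\supp\cb f$, and let $P$ be given by Lemma \ref{l:branch}. Then there is $u\in C_c^{k-1}(X)$ such that every simplex of $\supp(f-\cb u)$ has a vertex in $N_R(P)$.
\end{proposition}

\begin{proof}
We fix the constants first. Put $c_{-1}=b_{-1}=0$ and, for $0\le i\le k$,
\[
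c_i=(c_{i-1}+2)^+,\qquad b_i=\max\{b_{i-1}+2,\,c_i+\delta\}+2\delta,\qquad t_i=(5i+9)\delta.
\]
Let $b=b_k+\lambda(t_k)$, and let $R$ be the maximum of $3b$ and the numbers $R(c_{i-1}+2)$. None of these depends on $f$.

Suppose that $f$ is supported in $B(o,r)$. Let $Y$ be the complex of simplices of dimension at most $k$ with no vertex in $N_R(P)$. Fix an integer $N\ge r+b+1$, and let $Y_0$ be the finite subcomplex of simplices of $Y$ that lie in $B(o,N)$.

\emph{Step 1: a map to the boundary.} We claim that, for each $i\le k$ and $\e>0$, there is an augmentation preserving chain map $S$ from the $i$-skeleton of $Y_0$ to the $\e$-small chains of $Z$, such that $S\s$ is a chain of $Z\cap\Omega(v_\s,c_{\dim\s})$.

For $i=0$, the sets $Z\cap\Omega(v,c_0)$ are non-empty by Lemma \ref{l:carrier}. For $i>0$, choose $\eta\le\e$ as in Definition \ref{d:acyclic} for the finitely many inclusions
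\[
Z\cap\Omega(v,c_{i-1}+2)\subseteq Z\cap\Omega(v,c_i),\qquad v\text{ a vertex of }Y_0.
\]
Construct $S$ on the $(i-1)$-skeleton with $\eta$ in place of $\e$. For an $i$-simplex $\s$, property (a) shows that $S\p\s$ is an $\eta$-small cycle of $Z\cap\Omega(v_\s,c_{i-1}+2)$. Let $S\s$ be an $\e$-small filling in $Z\cap\Omega(v_\s,c_i)$. This proves the claim.

We use it with $i=k$ and $\e=\omega^{-N}/4$. Let $q(\zeta)=\g_\zeta(N)$. By \eqref{e:fellow}, \eqref{e:visual} and (d), $qS\s$ is a $4\delta$-small chain of $V\cap\Omega(v_\s,c_{\dim\s}+\delta)$.

\emph{Step 2: a homotopy.} For each $i$-simplex $\s$ of $Y_0$ we construct a $t_i$-small $(i+1)$-chain $T\s$ of $V\cap\Omega(v_\s,b_i)$ such that
\begin{equation}\label{e:homotopy}
\p T\s=\iota\s-qS\s-T\p\s,
\end{equation}
where $T=0$ in degree $-1$. By induction and (a), the right-hand side is a $(t_i-5\delta)$-small cycle in $\Omega(v_\s,b_i-2\delta)$. Lemma \ref{l:cone} with $x=v_\s$, together with (c), provides $T\s$.

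\emph{Step 3: the cochain $u$.} By (b), $\Phi T\s$ lies in $\Omega(v_\s,b)$. This set misses $A$ by (e), because $d(v_\s,A)>3b$. Hence $f(\Phi\p T\s)=\cb f(\Phi T\s)=0$ for every $k$-simplex $\s$ of $Y_0$. Also $f(\Phi qS\s)=0$, since $\Phi qS\s$ lies outside $B(o,r)$.

Define $u(\tau)=f(\Phi T\tau)$ on the $(k-1)$-simplices of $Y_0$, and $u=0$ elsewhere; if $k=0$, then $u=0$. Applying $f\Phi$ to \eqref{e:homotopy} gives $f=\cb u$ on $Y_0$. If $\s$ is a $k$-simplex of $Y$ that is not in $Y_0$, then all its vertices $v$ have $|v|>r+b$. So $f(\s)=0$, and by (e) the cochain $u$ vanishes on the faces of $\s$. Thus $f=\cb u$ on all of $Y$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{t:main}
Let $k\ge0$ and let $X$ be an infinite hyperbolic uniform complex that is uniformly $k$-acyclic. The following are equivalent:
\begin{itemize}
\item[(i)] $h^j(X)>0$ for every $0\le j\le k$;
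\item[(ii)] $X$ has a pole and $\p_\infty X$ is annularly $(k-1)$-acyclic for some, or equivalently every, visual metric;
\item[(iii)] $X$ has a pole and satisfies $(\mathrm A_k)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{p:necessary} shows that (i) implies (ii). By \eqref{e:ann}, (ii) implies (iii) with $c'=c+C$.

Assume (iii) and let $j\le k$. The hypotheses of Proposition \ref{p:push} hold with $j$ in place of $k$. For $f\in C_c^j(X)$, the set $A$ has at most $(j+2)\|\cb f\|$ points. Therefore
\[
\|[f]\|\le\nu(R)\,\#P\le2(j+2)\,\nu(R)\,\|\cb f\|.\qedhere
\]
\end{proof}

\begin{remark}
For $k=0$, Theorem \ref{t:main} recovers the characterization for graphs in \cite{MR1,MR2}. For larger $k$, it applies to every infinite hyperbolic uniform graph through its Rips complex with a large parameter. That complex is uniform, has the same boundary, and is uniformly contractible by Rips's argument \cite[Chapter III.$\Gamma$]{BH}.

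If $X$ is a piecewise linear triangulation of an $n$-manifold without boundary and $\FF=\FF_2$, then a $j$-cochain is an $(n-j)$-chain of dual cells, and $\cb$ is the boundary operator. In this case (i) says that, for $j\le k$, every finite chain of codimension $j$ is homologous to one whose volume is bounded linearly by the volume of its boundary.
\end{remark}

We close the section with a counterpart of the Dirichlet problem at infinity. Call a cochain with arbitrary support \emph{minimal} if all its finitely supported restrictions are minimal. Then adding the coboundary of a finitely supported cochain never removes more simplices from the support than it adds. In the next statement, $H$ may be the union of the geodesics joining points of a closed set $\Lambda\subseteq Z$, and $g$ then prescribes the behavior at infinity along $\Lambda$. Earlier solutions of the asymptotic Plateau problem were given by Lang \cite{L2} for Gromov hyperbolic manifolds, and by Mramor \cite{Mr} for hyperbolic groups in codimension one.

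\begin{corollary}\label{c:plateau}
Let $\FF$ be finite and let $X$ satisfy the conditions of Theorem \ref{t:main}, with $k\ge1$. For every $\kappa$ there is $R$ with the following property. If $g$ is a $k$-cocycle supported in a $\kappa$-quasiconvex set $H$, possibly infinite, then there is a minimal cocycle $f=g+\cb u$ with $f$ and $u$ supported in $N_R(H)$.
\end{corollary}

\begin{proof}
Let $g_n$ be the restriction of $g$ to $B(o,n)$. Choose $u_n\in C_c^{k-1}(X)$ so that $f_n=g_n+\cb u_n$ is minimal. Adding a coboundary to $u_n$, we may assume that it is minimal too. Neighborhoods of $H$ are quasiconvex, with constants controlled by $\kappa$, $\delta$ and the radius. Since $\cb g_n$ is supported in $N_1(H)$, Theorem \ref{t:morse} confines $f_n$, and hence $\cb u_n$, to a fixed neighborhood of $H$. The same theorem in degree $k-1$ then confines $u_n$.

Along a subsequence, $u_n$ is eventually constant on each simplex. Let $u$ be its limit. Every finitely supported restriction of $g+\cb u$ is a restriction of some $f_n$, and so is minimal.
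\end{proof}

\section{Hyperbolic groups}\label{s:groups}

The condition in Theorem \ref{t:main} is metric: even among trees whose boundary is a Cantor set, $h^0$ may or may not vanish. A cocompact action makes it topological. The limiting argument below is of the kind used for connectivity in \cite{BM,Ma}.

\begin{definition}
An open subset $U$ of a compact metric space is \emph{$m$-acyclic} if each compact $K\subseteq U$ is contained in a compact $K'\subseteq U$ such that the inclusion $K\subseteq K'$ is $m$-acyclic.
\end{definition}

\begin{theorem}\label{t:group}
Let $G$ be an infinite hyperbolic group acting properly, cocompactly and simplicially on a locally finite complex $X$ with $\tilde H_j(X;\FF)=0$ for $j\le k$. Then $h^j(X)>0$ for every $0\le j\le k$ if and only if $\p_\infty G\setminus Q$ is $(k-1)$-acyclic for every $Q\subseteq\p_\infty G$ with $\#Q\le2$.
\end{theorem}

\begin{proof}
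By cocompactness, $X$ is uniform, hyperbolic and uniformly $k$-acyclic, and $Z=\p_\infty G$. It has a pole, because the translates of a geodesic line pass uniformly close to every vertex.

For $v\in V$ and $p,p'\in\bar V$, put
\[
K_v(p,p';c)=\{\zeta\in Z : (\zeta|p)_v\le c,\ (\zeta|p')_v\le c\}.
\]
The identity $(x|y)_v=|v|+(x|y)-(x|v)-(y|v)$ holds on $V$, and holds on $\bar V$ up to a multiple of $\delta$. Let $v=\g_\xi(n)$. By \eqref{e:ray}, the numbers $(\zeta|o)_v$ and $(\zeta|\xi)_v$ then differ from the positive parts of $n-(\zeta|\xi)$ and $(\zeta|\xi)-n$, respectively, by at most a constant $\delta'=\delta'(\delta)$. Hence, for $c\ge\delta'$,
\begin{equation}\label{e:sandwich}
K_v(o,\xi;c-\delta')\subseteq Z\cap E(\xi;n-c,n+c)\subseteq K_v(o,\xi;c+\delta').
\end{equation}
The same holds for $E(\xi;n-c,\infty)$ and $K_v(o,o;\cdot)$.

Assume the condition on the boundary. By \eqref{e:sandwich} and Theorem \ref{t:main}, it suffices to find, for each $c$, a constant $c'$ such that $K_v(p,p';c)\subseteq K_v(p,p';c')$ is $(k-1)$-acyclic for all $v,p,p'$. Suppose that this fails, for each large integer $c'=i$, at some $v_i,p_i,p_i'$. Translating by $G$ and passing to a subsequence, we may assume that $v_i=v$, $p_i\to p$ and $p_i'\to p'$ in $\bar V$. If a limit belongs to $V$, the corresponding sequence is eventually constant.

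Let $Q=\{p,p'\}\cap Z$ and let $K$ be the closure of
\[
\{\zeta\in Z : (\zeta|q)_v\le c+\delta\text{ for all }q\in Q\}.
\]
This is a compact subset of $Z\setminus Q$, and by \eqref{e:hyp} it contains $K_v(p_i,p_i';c)$ for large $i$. Choose a compact $K'\subseteq Z\setminus Q$ such that $K\subseteq K'$ is $(k-1)$-acyclic. The products $(\zeta|p)_v$ and $(\zeta|p')_v$ are bounded on $K'$. By \eqref{e:hyp} again, $K'\subseteq K_v(p_i,p_i';i)$ for large $i$. This is a contradiction.

Conversely, assume that the Cheeger constants are positive, and let $K\subseteq Z\setminus Q$ be compact. If $Q=\emptyset$, apply Proposition \ref{p:necessary} with $\alpha=0$ and $\beta=\infty$. If $Q=\{\xi\}$, apply it with $\alpha=0$ and a large finite $\beta$, and take the closure of the larger set in \eqref{e:ann}.

Finally, let $Q=\{\xi,\xi'\}$ with $\xi\ne\xi'$. Fix a vertex $v$ on a geodesic line from $\xi'$ to $\xi$, and take as base point $o$ the vertex of this line at distance $n$ from $v$ towards $\xi'$. By \eqref{e:ray} at $v$, there is $c\ge0$ such that $K\subseteq K_v(o,\xi;c)$ for every $n$. By Proposition \ref{p:necessary} and \eqref{e:sandwich}, the inclusion $K\subseteq K_v(o,\xi;c+C+2\delta')$ is $(k-1)$-acyclic, with $C$ independent of $n$. For $n>c+C+2\delta'+\delta$, \eqref{e:ray} shows that $(\zeta|\xi')_v$ is bounded on the latter set. So its closure misses $Q$.
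\end{proof}

\begin{corollary}\label{c:one}
Let $G$ and $X$ be as in Theorem \ref{t:group}, with $k=1$. Then $h^0(X)$ and $h^1(X)$ are positive if and only if $\p_\infty G$ is connected and cannot be disconnected by removing at most two points.
\end{corollary}

\begin{proof}
A $0$-acyclic open set is connected. Conversely, a connected boundary is locally connected \cite{BM,Sw}, and in a connected open subset of such a space each compact set lies in a continuum.
\end{proof}

\begin{remark}
Theorem B of \cite{LKM} follows from the ``if'' part with $\FF=\FF_2$. The constant used there measures the distance to cocycles instead of coboundaries. It is at least $h^1(X)$, and the two agree when $G$ is one-ended.
\end{remark}

The next corollary gives examples in higher degrees. Poincar\'e duality is not available in its second part; for groups with such boundaries, see \cite{DO}.

\begin{corollary}\label{c:examples}
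Let $G$ and $X$ be as in Theorem \ref{t:group}, with $X$ contractible, and let $m\ge1$.
\begin{itemize}
\item[(1)] If $\p_\infty G$ is homeomorphic to $S^m$, then $h^j(X)>0$ for $j<m$, and $h^m(X)=0$.
\item[(2)] If $\p_\infty G$ is homeomorphic to the universal $m$-dimensional Menger compactum, then $h^j(X)>0$ for $j\le m$, and $h^{m+1}(X)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
The complement of one point in $S^m$ is exhausted by discs, and the complement of two points by copies of $S^{m-1}\times[0,1]$. So the condition of Theorem \ref{t:group} holds for $k=m-1$ and fails for $k=m$.

In the Menger compactum, complements of finite sets are $(m-1)$-connected and locally $(m-1)$-connected \cite{Be}. In degrees below $m$, local connectivity allows us to realize sufficiently small cycles of a compact set by singular cycles of a compact neighborhood. It also implies that these span a finite dimensional subspace in the homology of a larger compact neighborhood. They therefore all bound in a single compact set, and the condition holds for $k=m$. It fails for $k=m+1$, since the compactum has non-zero \v{C}ech homology in degree $m$.
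\end{proof}

\section{Coverings and isoperimetric inequalities}\label{s:cover}

Finally, we pass from $X$ to its quotients. The inequality survives for cochains whose size is exponential in the injectivity radius. This step does not use hyperbolicity; it is a ball growing argument in the manner of Leighton and Rao \cite{LR}.

\begin{theorem}\label{t:cover}
Assume that $h^k(X)\ge h>0$. Let $\pi:X\to Y$ be a covering of simplicial complexes that maps the subcomplex spanned by each ball $B(x,r)$ isomorphically onto the one spanned by $B(\pi(x),r)$, where $r\ge3$ is an integer. If $f\in C_c^k(Y)$ and $\|[f]\|\le(1+\frac h{4\mu})^{r-2}$, then
\[
\|\cb f\|\ge\tfrac h2\,\|[f]\|.
\]
\end{theorem}

\begin{proof}
We may assume that $f$ is minimal. Put $\vartheta=h/(4\mu)$. Let $f'\ne0$ be a restriction of $f$, let $y$ be a vertex of its support, and let $n_s$ count the simplices of $\supp f'$ in $B(y,s)$. Since $n_1\ge1$, there is $1\le s\le r-2$ with $n_{s+1}\le(1+\vartheta)n_s$. Let $g$ be the restriction of $f'$ to $B(y,s)$. At most $\mu\vartheta\|g\|$ simplices of dimension $k+1$ have faces in both $\supp g$ and $\supp(f'-g)$. Hence
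\[
\|\cb g\|+\|\cb(f'-g)\|\le\|\cb f'\|+\tfrac h2\|g\|.
\]
Lift $g$ to a cochain $\tilde g$ supported in one ball of $X$, so that $\|\tilde g\|=\|g\|$ and $\|\cb\tilde g\|=\|\cb g\|$. Summation over the fibers of $\pi$ commutes with $\cb$, does not increase norms, and sends $\tilde g$ to the minimal cochain $g$. So $\tilde g$ is minimal and $h\|g\|\le\|\cb g\|$. Thus
\[
\tfrac h2\|g\|\le\|\cb f'\|-\|\cb(f'-g)\|.
\]
Start with $f'=f$, replace $f'$ by $f'-g$ until nothing is left, and add these inequalities.
\end{proof}

Combining Theorems \ref{t:group} and \ref{t:cover}, we obtain the following. For real hyperbolic manifolds, exponential bounds of this kind on the size of homology classes underlie the quantum codes of Guth and Lubotzky \cite{GL}.

\begin{corollary}
Let $G$ and $X$ be as in Theorem \ref{t:group}, and assume that $\p_\infty G\setminus Q$ is $(k-1)$-acyclic whenever $\#Q\le2$. There is $c>0$ such that, for every covering $X\to Y$ as in Theorem \ref{t:cover} and every $j\le k$, all $f\in C_c^j(Y)$ with $\|f\|\le e^{cr}$ satisfy $\|\cb f\|\ge c\,\|[f]\|$. In particular, every cocycle representing a non-zero class of $H^j_c(Y;\FF)$ has more than $e^{cr}$ simplices in its support.
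\end{corollary}

\end{document}
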